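\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
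\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PD}{\operatorname{PD}}

\title[Global charts and quantum generalised cohomology]{A short route to global Kuranishi charts\\ and quantum generalised cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid, McLean and Smith showed that moduli spaces of stable maps of any genus to a closed symplectic manifold have global Kuranishi charts. They deduced associative quantum products and operadic structures in complex and Morava-local $K$-theories. We give a shorter proof of these results. A framing of a curve is treated as a pseudo-holomorphic lift to a $\bC^*$-bundle, which removes the Picard variety from the construction and makes the obstruction bundle trivial. The thickening is smoothed by elementary approximation. The corrections to the virtual classes come from a telescoping identity, which gives them in closed form.
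\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A global Kuranishi chart exhibits a moduli space of pseudo-holomorphic curves as the quotient, by a compact Lie group, of the zero set of one finite-dimensional section. Such charts were built in genus zero in \cite{AMS21}, developing an idea of Siebert \cite{Si}. Charts in every genus are due to Abouzaid, McLean and Smith \cite{AMS} and, independently, to Hirschi and Swaminathan \cite{HS}. In \cite{AMS} they yield Gromov--Witten invariants valued in any `counting theory', extending the quantum $K$-theory of Givental \cite{Gi} and Lee \cite{Lee}. We give a shorter proof of the four statements that \cite{AMS} lists as its main results.

Let $(X,\omega)$ be a closed symplectic manifold and $J$ a tame almost complex structure.
\begin{itemize}
\item In Section \ref{sec:charts} we construct a smooth, stably complex global chart for every moduli space $\Mbar_{g,n}(X,J,\beta)$ of stable maps (Theorem \ref{thm:chart}), and show that it is independent of choices up to equivalence and cobordism (Theorem \ref{thm:unique}). This gives Theorem 4.30 and Corollary 4.70 of \cite{AMS}.
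\item In Section \ref{sec:counting} we find a product formula for the power series which correct the virtual classes. We also prove the uniqueness of these series, conjectured in \cite[Remark 6.6]{AMS}.
\item In Section \ref{sec:split} we show that, in any counting theory, the corrected classes define an action of the Deligne--Mumford operad (Theorem \ref{thm:operad}) and an associative quantum product (Theorem \ref{thm:assoc}). These are Theorems 7.13 and 6.11 of \cite{AMS}.
\end{itemize}

Four changes account for the saving.

First, in positive genus the bundle $\cO(1)$ on an embedded curve must be matched with a line bundle determined by the map to $X$. This is done in \cite{AMS} with a space of pairs of embeddings, and in \cite{HS} with a further equation valued in $H^1(C,\cO)$. We make the matching isomorphism part of the holomorphic map. Then $H^1(C,\cO)$ is just part of the cokernel of the Cauchy--Riemann operator.

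Second, we reduce the structure group from $GL_N(\bC)$ to $U(N)$ over the compact moduli space only, and extend by Tietze's theorem. This replaces the metrics on domains, and the proper actions on infinite-dimensional spaces, of \cite[Section 4.3]{AMS}.

Third, a Whitney-type approximation smooths the thickening itself. This replaces microbundles and Lashof's stable smoothing theory \cite{La}, which are used in \cite{AMS,HS} and in recent work such as \cite{BX}.

Fourth, a telescoping sum replaces the rewriting algorithm of \cite[Section 6.4]{AMS}. One composition formula then gives both algebraic theorems.

Much is inherited. Framing curves by bases of sections, and comparing charts through doubly framed curves, come from \cite{AMS21}. The twist by the dualising sheaf is common to \cite{AMS,HS}. All three papers use Gromov's device of viewing sections as maps to a total space. Perturbing by finite-dimensional representations, the shape of the corrected classes, and the ordering of divisors by area are taken from \cite{AMS}. The smoothing argument adapts the classical ones of Whitney, Mostow and Palais; see \cite{Br}.

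\begin{remark}
The analytic inputs are Gromov compactness and the standard gluing theorem, as in the earlier proofs. No lemma of \cite{AMS} or \cite{HS} is used. As in \cite{AMS}, the algebraic theorems take a counting theory as given. That complex $K$-theory and Morava-local theories are examples is a separate, topological result \cite[Section 3]{AMS}, which we do not reprove.
\end{remark}

\section{Background}\label{sec:background}

\subsection{Global charts}

A \emph{chart} $\bT=(G,\cT,E,s)$ consists of a compact Lie group $G$, a smooth $G$-manifold $\cT$ with finite stabilisers, a $G$-vector bundle $E$, and a continuous equivariant section $s$ with compact zero locus $Z$. It is \emph{smooth} if $s$ is. A \emph{complex orientation} is an equivariant stable complex structure on $T\cT-\fg-E$ along $Z$, or equivalently near $Z$. \emph{Equivalence} is generated by three moves:
\begin{itemize}
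\item shrinking $\cT$ around $Z$;
\item stabilising, that is, adding a $G$-vector bundle to both $\cT$ and $E$, with its tautological section;
\item enlarging the group to $G\times G'$ by passing to a $G$-equivariant principal $G'$-bundle over $\cT$.
\end{itemize}

By a \emph{cobordism} we mean a chart with an invariant submersion to $\bP^1$. It joins the fibres over $0$ and $\infty$, and its restriction to an arc is a cobordism in the usual sense. It is a \emph{concordance} if its zero locus is equivariantly a product over $\bP^1$. Families indexed by $\tau\in[0,1]$ will be viewed as families over $\bP^1$, through a smooth function with $\tau(0)=0$ and $\tau(\infty)=1$.

\begin{lemma}\label{lem:section}
Let $E$ be the trivial bundle with fibre an orthogonal representation. There is a smooth equivariant $s'$ which vanishes on $Z$ and satisfies $\langle s',s\rangle>0$ elsewhere.
\end{lemma}

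\begin{proof}
Take a partition of unity $\{\rho_i\}$ on $\cT\setminus Z$ with compact supports, and vectors $w_i$ with $\langle w_i,s\rangle>0$ on the support of $\rho_i$. If $\epsilon_i>0$ decreases fast enough, $\sum\epsilon_i\rho_iw_i$ converges in $C^\infty(\cT)$. Average it over $G$.
\end{proof}

The sections $s'$ form a convex set, so the resulting smooth chart is unique up to concordance. The replacement applies to cobordisms, and commutes with shrinking, group enlargement and stabilisation by representations. We may therefore work with continuous sections throughout Section \ref{sec:charts}.

\subsection{Compactness and gluing}

Curves are connected, nodal and marked. A continuous family of curves is one which is locally pulled back from a holomorphic family. Maps on the fibres of a family are topologised by the Hausdorff distance between their graphs.

\begin{theorem}[Gromov compactness; see \cite{FO,Si}]\label{thm:compact}
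The stack $\Mbar_{g,n}(X,J,\beta)$ of continuous families of stable maps is a compact orbispace: its coarse space is compact and Hausdorff, and it is covered by open substacks $[S/\Gamma]$ with $\Gamma$ finite. For given $g$ and $n$, it is non-empty for only finitely many $\beta$ of bounded area.
\end{theorem}

A space $T\to S$ is \emph{fibrewise smooth} if it has an atlas of open subsets of $S\times\bR^m$ whose transition maps have continuous derivatives of all orders in the $\bR^m$ directions. Fibrewise smooth maps are defined in the same way. The inverse function theorem holds with continuous parameters. In particular, a fibrewise submersion $T\to T'$ makes $T$ fibrewise smooth over $T'$.

Let $\cC\to A$ be a holomorphic family of curves over a complex manifold, and let $Y$ be an almost complex manifold. A \emph{perturbation} is a linear map $\lambda$ from a finite-dimensional space $V$ to smooth sections of $\Omega^{0,1}_{\cC/A}\otimes_\bC TY$ over $\cC\times Y$, vanishing near the nodes and marked points. A \emph{solution} is a triple $(a,v,e)$, with $a\in A$, $v\colon C_a\to Y$ and $e\in V$, such that
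\begin{equation}\label{eq:CR}
\dbar v+\lambda(e)(\cdot,v(\cdot))=0 .
\end{equation}
It is \emph{regular} if the linearisation in $(v,e)$ is onto.

\begin{theorem}[Gluing; {\cite[Sections 3 and 5]{Sw}}, compare {\cite[Appendix B]{Pa}}]\label{thm:glue}
The regular solutions form an open set, which is fibrewise smooth over $A$. Its vertical tangent spaces are the kernels of the linearisations. A map into it from a fibrewise smooth space is fibrewise smooth if and only if $e$ and $v(c)$ are, the point $c\in\cC$ being treated as a continuous parameter.
\end{theorem}

We call the last assertion the \emph{evaluation criterion}. It shows that a pseudo-holomorphic map of targets which intertwines perturbations induces a fibrewise smooth map of regular solutions. We need the theorem for lifts.

\begin{prop}\label{prop:lift}
Let $p\colon Y\to Y'$ be a pseudo-holomorphic submersion with vertical tangent bundle $\Theta$, and let $\lambda$ take values in $\Theta$. Let $S\to A$ be continuous, and let $w_s\colon C_s\to Y'$ be a continuous family of pseudo-holomorphic maps. Consider solutions $(s,v,e)$ with $p\circ v=w_s$, and call one regular if its linearisation is onto as an operator with coefficients in $v^*\Theta$. Then the conclusions of Theorem \ref{thm:glue} hold over $S$.
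\end{prop}

\begin{proof}
Work near a regular $(s,v,e)$. Choose a perturbation $(V',\lambda')$ for $Y'$ making $(w_s,0)$ regular, and lift it to $Y$ by a complex linear splitting of $dp$. Let $M$ and $M'$ be the spaces of regular solutions for $(Y,V\oplus V')$ and $(Y',V')$. By the snake lemma, $(v,e,0)$ lies in $M$, and $p$ induces a map $M\to M'$ which is a fibrewise submersion there. Locally our space is the pullback of this submersion along $s\mapsto(w_s,0)$.
\end{proof}

Dependence of the data on a point of $\bP^1$ is covered too: multiply $Y$ and $Y'$ by $\bP^1$, and take $w_s$ constant in that factor.

\begin{cor}\label{cor:kernel}
Let $\nabla$ be a real-linear connection on a complex vector bundle over $Y'$, and let $\lambda$ be a perturbation with values in that bundle. The set of $s$ for which $(w_s^*\nabla)^{0,1}\oplus\lambda$ is onto is open, and the kernels form a vector bundle over it.
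\end{cor}

\begin{proof}
The connection makes the total space almost complex, and the solutions lifting $w_s$ are the elements of the kernel. By Proposition \ref{prop:lift} the dimension of the kernel is locally constant, and any basis extends to continuous local sections.
\end{proof}

\subsection{Smoothing}

Let $G$ be a compact Lie group and $A$ a smooth $G$-manifold. Let $T\to A$ be a fibrewise smooth metrisable $G$-space, the action being fibrewise smooth over $G\times A\to A$. A smooth structure on $T$ is \emph{compatible} if the action is smooth, $T\to A$ is a smooth submersion, and the induced fibrewise smooth structure is the given one.

\begin{lemma}\label{lem:smooth}
Let $Z\subset T$ be compact and invariant.
\begin{enumerate}
\item A neighbourhood of $Z$ has a compatible smooth structure. If $T\to A$ factors as an equivariant fibrewise submersion $q\colon T\to A'$ followed by a smooth equivariant submersion $A'\to A$, we can also arrange that $q$ is smooth.
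\item Near $Z$, any two compatible structures are related by an equivariant, fibrewise smooth isotopy over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $A'=A$ if no $q$ is given. The group acts continuously on the Fr\'echet space of fibrewise smooth functions supported in a given invariant compact set. By the Peter--Weyl theorem, functions lying in finite-dimensional subrepresentations are dense. So equivariant fibrewise smooth maps to representations separate points and vertical tangent vectors. By compactness there is such a map $\iota\colon T\to W$ for which $(q,\iota)$ is injective on $Z$ and a fibrewise immersion along $Z$.

Let $\nu_t\subset W$ be the orthogonal complement of $d\iota(\ker dq_t)$. The map
\[
(t,w)\mapsto(q(t),\iota(t)+w),\qquad w\in\nu_t,
\]
is injective on $Z$ and has invertible fibre derivative there. After shrinking $T$, it identifies a disc bundle in $\nu$ with an open set $U\subset A'\times W$. Thus $\nu_t$ and $w$ become fibrewise smooth maps from the smooth manifold $U$ to a Grassmannian and to $W$.

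By mollifying and averaging, approximate these maps by smooth equivariant maps $\nu'$ and $w'$, in the fibrewise $C^1$ topology on a large compact set. Let $T'$ be the zero set of the smooth section $\pr_{\nu'}w'$ of the bundle $\nu'$. For $t$ near $Z$, the map $\pr_{\nu_t}\pr_{\nu'}w'$ is $C^1$-close to the identity on the disc of half the radius in $\nu_t$. It therefore has exactly one zero there, which is non-degenerate. Hence $T'$ is a smooth invariant submanifold, it submerses to $A'$, and the projection $T'\to T$ is a fibrewise diffeomorphism onto a neighbourhood of $Z$.

(2) Embed the second structure smoothly in $A\times W$ by a map $(\pi,\iota)$, with a smooth equivariant neighbourhood retraction $r$ over $A$. Approximate $\iota$ in the fibrewise $C^1$ topology by an equivariant $\iota'$ which is smooth for the first structure. The maps $f_\tau=r(\pi,(1-\tau)\iota+\tau\iota')$ are fibrewise $C^1$-close to the identity, so they are open embeddings near $Z$ whose images contain $Z$. We have $f_0=\mathrm{id}$, and $f_1$ is a diffeomorphism from the first structure to the second.
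\end{proof}

\section{Global Kuranishi charts}\label{sec:charts}

Fix $g,n\geq0$ and $\beta\in H_2(X;\mathbb Z)$. Write $\Mbar=\Mbar_{g,n}(X,J,\beta)$, which we may assume to be non-empty.

\subsection{Curves in projective space}

Approximating $\omega$ by a rational form and clearing denominators gives a Hermitian line bundle on $X$ with curvature $-2\pi i\Omega$, where $\Omega$ tames $J$. Let $L$ be its cube, and let $k\geq 2g+1$. We call $(L,k)$ a \emph{polarisation}. For a smooth map $u\colon C\to X$ put
\[
L_u=\big(\omega_C(p_1+\dots+p_n)\otimes u^*L\big)^{\otimes k},
\]
with the holomorphic structure given by the connection. If $u$ is a stable map, $L_u$ has degree at least $k$ on each component. Conversely, a $J$-holomorphic $u$ with $L_u$ ample is stable. On a nodal curve of genus $g$, any line bundle of degree at least $2g+1$ on each component is very ample and has $H^1=0$ \cite{CFHR}.

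Let $d=\deg L_u$, $N=d-g+1$ and $G=U(N)$. Let $B$ be the locally closed subscheme of the marked Hilbert scheme parametrising $n$-marked nodal curves $C\subset\bP^{N-1}$ of genus $g$ and degree $d$, for which $H^1(\cO_C(1))=0$ and $\bC^N\to H^0(\cO_C(1))$ is an isomorphism. Let $\cC\to B$ be the universal curve.

\begin{lemma}\label{lem:base}
The variety $B$ is smooth and quasi-projective, and $\cC\to B$ is versal at every point. For any holomorphic family of curves over a manifold $A$, the embeddings of its fibres with image in $B$ form a complex manifold, which submerses to $A$ and maps holomorphically to $B$. As a fibrewise smooth space over $A$, this manifold is an open subset of the solution space of Theorem \ref{thm:glue} for $Y=\bP^{N-1}$ and $V=0$.
\end{lemma}

\begin{proof}
The Euler sequence gives $H^1(C,T\bP^{N-1})=0$, so the embedding extends without obstruction over any deformation of $C$. This proves the first two assertions. The natural map to the solution space is injective and fibrewise smooth, and it is the identity on the vertical tangent spaces $H^0(C,T\bP^{N-1})$.
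\end{proof}

In particular $\cC$ is smooth, and a continuous family of such embeddings determines a continuous map to $B$.

\subsection{Framings as lifts}

Over $\cC\times X$ we have the line bundle $\cL=(\omega_{\cC/B}(p_1+\dots+p_n)\boxtimes L)^{\otimes k}$. The holomorphic structure of the first factor and the connection on $L$ make the total space of $\cL^{\oplus N}$ almost complex. Viewing a point $c\in\cC$ as a point of $\bP^{N-1}$, consider the almost complex submanifold
\[
Y=\big\{(c,x,F)\ :\ F\in\cL_{(c,x)}^{\oplus N}\setminus0,\ \ [F]=c\big\}.
\]
This is a principal $\bC^*$-bundle over $\cC\times X$, and $GL_N(\bC)$ acts on it. The projection $Y\to\cC$ is a pseudo-holomorphic submersion; let $\Theta$ be its vertical tangent bundle.

A section of $Y$ over a fibre $C_b$ is a pair $v=(u,F)$. Here $u\colon C_b\to X$, and $F$ is an $N$-tuple of sections of $L_u$ whose projectivisation is the inclusion of $C_b$. We always require $u$ to represent $\beta$. Let $\widetilde Z$ be the space of pairs $(b,v)$ with $v$ a pseudo-holomorphic section.

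\begin{lemma}\label{lem:frames}
The spaces $H^0(L_u)$ form a vector bundle $\cR$ over $\Mbar$, and $\widetilde Z$ is its frame bundle.
\end{lemma}

\begin{proof}
Since $H^1(L_u)=0$, Corollary \ref{cor:kernel} shows that these spaces form a vector bundle over any family of stable maps, naturally in the family. A continuous frame $F$ gives a continuous family of embeddings $[F]$. By Lemma \ref{lem:base} we get a continuous map to $B$, and $(u,F)$ lifts it to $\widetilde Z$.

Conversely, if $(b,u,F)\in\widetilde Z$, then $u$ is $J$-holomorphic and $F$ defines a holomorphic isomorphism $\cO_{C_b}(1)\cong L_u$. So $u$ is stable and $F$ is a basis of $H^0(L_u)$. The two constructions are mutually inverse.
\end{proof}

Choose a Hermitian metric on $\cR$, by averaging over the finite groups of Theorem \ref{thm:compact} and patching with a partition of unity on the coarse space. Let $H\colon\widetilde Z\to i\fg$ be the Gram matrix of $F$; here $i\fg$ is the space of Hermitian matrices. Then $Z=H^{-1}(1)$ is the unitary frame bundle. It is compact, and
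\begin{equation}\label{eq:quotient}
[Z/G]\cong\Mbar\quad\text{as orbispaces}.
\end{equation}

\subsection{The construction}

We apply Proposition \ref{prop:lift} to $Y\to\cC$, taking $S=B$ and $w_b$ the inclusion of $C_b$.

\begin{defn}
A perturbation $(V,\lambda)$ with values in $\Theta$ is \emph{admissible} if $V$ is a complex $G$-representation, $\lambda$ is complex linear and equivariant, every point of $Z$ is a regular solution with $e=0$, and evaluation to $X^n$ is a fibrewise submersion at these points.
\end{defn}

\begin{lemma}\label{lem:admissible}
Admissible perturbations exist.
\end{lemma}

\begin{proof}
At $(b,v)\in Z$, restrict the linearised operator $D_v\colon W^{1,p}\to L^p$, where $p>2$, to sections vanishing at the marked points. It is Fredholm. Smooth forms supported away from the nodes and marked points are dense in $L^p$, so finitely many of them span its cokernel. Since $v$ is an embedding, they extend to compactly supported sections over $Y$ which vanish near the nodes and marked points.

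By the Peter--Weyl theorem we may approximate these extensions by sections lying in a finite-dimensional complex representation. This representation gives regularity and submersivity at $(b,v)$, hence nearby. Cover $Z$ by finitely many such neighbourhoods and take the direct sum.
\end{proof}

Fix an admissible perturbation, and let $\cT$ be a small invariant neighbourhood of $Z$ in the space of solutions $(b,v,e)$ of \eqref{eq:CR}. The function $H$ is defined on the closed subset $\{e=0\}=\widetilde Z\cap\cT$. Extend it to $\cT$ by Tietze's theorem, and average to make it equivariant. Put
\begin{equation}\label{eq:chart}
\bT=\big(G,\ \cT,\ V\oplus i\fg,\ s\big),\qquad s=(e,\,H-1).
\end{equation}

\begin{theorem}\label{thm:chart}
The thickening $\cT$ has a smooth structure for which $\bT$ is a chart with a natural complex orientation, and $[s^{-1}(0)/G]\cong\Mbar$ as orbispaces. The action has finitely many orbit types. The map $\cT\to B\times X^n$ is a smooth equivariant submersion. It extends evaluation and, when $2g-2+n>0$, determines a smooth invariant extension $\st\colon\cT\to\Mbar_{g,n}$ of stabilisation.

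After stabilising by $\fg$ and applying Lemma \ref{lem:section}, we obtain a smooth chart with the same properties, in which $T\cT-\fg$ and the obstruction bundle are separately stably complex.
\end{theorem}

\begin{proof}
By construction $s^{-1}(0)=Z$, so \eqref{eq:quotient} identifies the quotient. By Proposition \ref{prop:lift} and admissibility, $\cT$ is fibrewise smooth over $B\times X^n$. The action is fibrewise smooth by the evaluation criterion. Lemma \ref{lem:smooth} now gives the smooth structure.

Stabilisers are finite on $Z$, hence nearby. A relatively compact invariant subset of a smooth $G$-manifold has finitely many orbit types. The family $\cC\to B$ defines a holomorphic invariant map $B\to\Mbar_{g,n}$, which gives $\st$.

It remains to orient the chart. Along $Z$ we have $T\cT\cong TB\oplus\ker(D\oplus\lambda)$. Let
\[
D^\tau=(1-\tau)D+\tfrac\tau2(D-JDJ)
\]
be the linear path from $D$ to its complex linear part, where $J$ now denotes the structure on $Y$. For a torsion-free connection $\nabla$ on $Y$,
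\[
D_v\xi=\big(\nabla\xi-\tfrac12J(\nabla_\xi J)\,dv\big)^{0,1};
\]
see \cite[Section 3.1]{MS}. Projecting complex linearly to $\Theta$, we see that $D_v$ is the $(0,1)$-part of the pullback of a fixed real connection on $\Theta$. The same is then true of $D^\tau_v$.

As in Lemma \ref{lem:admissible}, choose an equivariant complex linear $(V',\lambda')$ such that $D^\tau\oplus\lambda\oplus\lambda'$ is onto over $Z\times[0,1]$. By Corollary \ref{cor:kernel}, the kernels form a $G$-vector bundle. At $\tau=0$ it is $\ker(D\oplus\lambda)\oplus V'$, and at $\tau=1$ it is complex. This gives a stable complex structure on $\ind\Theta:=\ker(D\oplus\lambda)-V$. Enlarging $V'$ only adds a complex summand, so the structure is independent of $\lambda'$. Thus
\begin{equation}\label{eq:tangent}
T\cT-\fg-(V\oplus i\fg)=TB+\ind\Theta-\fg_\bC
\end{equation}
is stably complex. After stabilising by $\fg$, the obstruction bundle is $V\oplus\fg_\bC$, and $T(\cT\times\fg)-\fg=T\cT$ is stably complex.
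\end{proof}

If $\Mbar_{g,n}$ is presented as a global quotient, then pulling back the presenting principal bundle along $\st$ is a group enlargement. It turns $\st$ into an equivariant map of manifolds.

\subsection{Independence of choices}

\begin{theorem}\label{thm:unique}
For fixed $J$, any two charts given by Theorem \ref{thm:chart} are related by equivalences and concordances. For different tame $J$ they are related by equivalences and cobordisms. All of these respect evaluation, stabilisation and the complex orientations.
\end{theorem}

The concordances keep the moduli space fixed. Such a move is already implicit in replacing a continuous section by a smooth one, as is also done in \cite[Lemma 4.55]{AMS}.

\begin{proof}
\emph{Step 1: the smooth structure.} An isotopy $f_\tau$ from Lemma \ref{lem:smooth}(2) gives the concordance $(\cT,s\circ f_\tau)$. It lies over $B\times X^n$, and the fibre derivative of $f_\tau$ transports the orientation.

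\emph{Step 2: the perturbation, $H$ and $J$.} The whole construction can be performed for data depending on a point of $\bP^1$, and then yields a cobordism. For compactness, apply Theorem \ref{thm:compact} to fibre classes in $X\times\bP^1$.

Suppose first that two choices have the same metric on $\cR$. Use the perturbation $((1-\tau)\lambda_0,\tau\lambda_1)$ on $V_0\oplus V_1$, which is admissible for every $\tau$. The solution spaces at the ends are $\cT_0\times V_1$ and $V_0\times\cT_1$. Extend $H$ so that at the ends it is pulled back from $\cT_0$ and $\cT_1$. This is a concordance between stabilisations of the two charts.

To change the metric, interpolate linearly and use a perturbation which is admissible for the whole family. The zero locus is a product by polar decomposition. To change $J$, take a path of tame structures and a polarisation which works along the whole path.

\emph{Step 3: the polarisation.} The construction makes sense for any non-empty finite list of polarisations. Then $B$ parametrises curves with one embedding for each member of the list, $Y$ is the fibre product over $\cC\times X$, and $G$ is the product of the unitary groups. Steps 1 and 2 apply unchanged. So it suffices to compare a chart $\bT_1$ with one convenient chart $\bT_{12}$ for the list obtained by appending $(L_2,k_2)$.

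Let $Y^+\to Y_1$ be the pullback of $\cL_2^{\oplus N_2}\setminus0$, with fibre coordinate $F_2$. Lift $\lambda_1$ horizontally to $Y^+$. As in Lemma \ref{lem:admissible}, choose a $G_1$-equivariant complex linear map $\mu$ from a representation $V_2$ to scalar $(0,1)$-forms on the fibres of $\cC_1$, which spans $H^1(C_b,\cO)$ for all $b$ in the image of $Z_1$. Add the term $\mu(e_2)F_2$ to the equation.

A solution over $B_1$ now consists of a solution for $Y_1$, a vector $e_2$, and a nowhere zero tuple $F_2$ of sections of $L_{2,u}$ which are holomorphic for $\dbar+\mu(e_2)$. Near $Z_1$ this twisted line bundle has degree at least $k_2$ on each component. So it is very ample with $H^1=0$, and the solutions are regular. Let $\cT^+$ consist of those for which $F_2$ is a basis. By the snake lemma, $\cT^+\to\cT_1\times V_2$ is a fibrewise submersion, and $GL_{N_2}(\bC)$ acts freely and transitively on its fibres. Hence $\cT^+$ is the frame bundle of a fibrewise smooth $G_1$-vector bundle $W$.

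Both perturbation terms disappear on projectivising $F_2$, so $[F_2]$ is a holomorphic embedding. Thus $\cT^+$ is also a solution space for the longer list. The perturbation is admissible there, since $\Theta_{12}$ is an extension of $\Theta_1$ by the trivial line bundle, whose cokernel is spanned by $\mu$. By Lemma \ref{lem:base} and the snake lemma, $\cT^+\to B_{12}\times X^n$ is a fibrewise submersion over $B_1\times X^n$ near $Z_{12}$. By the evaluation criterion, it induces the usual fibrewise smooth structure over $B_{12}\times X^n$. We take $\cT_{12}$ to be a neighbourhood of $Z_{12}$ in $\cT^+$. We pull back $H_1$, and let $H_2$ be the Gram matrix for an invariant metric on $W$ extending the given metric over $\{e_1=e_2=0\}$.

By approximating a classifying map, identify $W$ fibrewise smoothly with a smooth $G_1$-bundle over $\cT_1\times V_2$. This gives a smooth structure on $\cT^+$. By both parts of Lemma \ref{lem:smooth}, it is isotopic over $B_1\times X^n$ to one compatible with $B_{12}\times X^n$, and the isotopy is a concordance as in Step 1. Interpolating to a smooth metric on $W$ is another concordance. Polar decomposition now gives
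\[
\cT^+=P\times\{\text{positive Hermitian matrices}\},\qquad s_{12}=(s_1,\ e_2,\ H_2-1),
\]
where $P\to\cT_1\times V_2$ is the unitary frame bundle and $H_2$ is the second projection. This chart is obtained from $\bT_1$ by stabilising by $V_2$, enlarging the group, stabilising by $i\fg_2$, and shrinking.

Finally we compare orientations. Along $Z_{12}$, the vertical tangent bundle $\Theta^+$ of $Y^+\to\cC_1$ lies in two exact sequences of complex bundles,
\[
0\to L_{2,u}^{\oplus N_2}\to\Theta^+\to\Theta_1\to0,\qquad
0\to\Theta_{12}\to\Theta^+\to[F_2]^*T\bP^{N_2-1}\to0 .
\]
The linearised operators respect these sequences, and therefore so do all the operators $D^\tau$. On $L_{2,u}^{\oplus N_2}$ and $[F_2]^*T\bP^{N_2-1}$ the operators are complex linear and onto, with kernels $\fg_{2,\bC}$ and $T(B_{12}/B_1)$. Hence
\[
TB_{12}+\ind\Theta_{12}=TB_1+\ind\Theta^+=TB_1+\ind\Theta_1+\fg_{2,\bC}
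\]
as stably complex bundles. By \eqref{eq:tangent}, the orientations agree.
\end{proof}

\section{Counting theories and corrections}\label{sec:counting}

\subsection{The axioms}

From now on charts are smooth and complex oriented. Let $\bE$ be a counting theory in the sense of \cite[Section 3.2]{AMS}. We use the axioms in the following form, suppressing degrees and Koszul signs.

\begin{enumerate}
\item[(C1)] There are contravariant rings $\bE^*(\bT)$ and covariant modules $\bE_*(\bT)$, defined also when the zero locus is not compact. They have external products and satisfy the projection formula. A chart with compact zero locus has a class $[\bT]\in\bE_*(\bT)$, which is multiplicative and preserved by equivalences. Compact almost complex orbifolds satisfy Poincar\'e duality $\PD$.
\item[(C2)] Equivariant line bundles have Chern classes, with $c(\cN\otimes\cN')=c(\cN)\boxplus c(\cN')$ for a formal group law $\boxplus$. For an invariant section $\sigma$ of $\cN$, put $\bT_\sigma=(G,\cT,E\oplus\cN,s\oplus\sigma)$. Then $[\bT_\sigma]$ pushes forward to $c(\cN)\cap[\bT]$. If $\sigma$ is transverse, $\bT_\sigma$ may be replaced by the restriction of $\bT$ to $\sigma^{-1}(0)$.
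\item[(C3)] Given maps $x\colon\bT\to M$ and $y\colon\bS\to M$ to a compact almost complex orbifold, and $\alpha\in\bE^*(\bS)$,
\[
x^*\PD\big(y_*(\alpha\cap[\bS])\big)\cap[\bT]=\pr_*\big(\alpha\cap[\bT\times_M\bS]\big).
\]
The fibre product is formed after stabilising to make the maps transverse.
\end{enumerate}

Property (C2) is the Chern class axiom combined with the pullback axiom; a general $\sigma$ becomes transverse after stabilising by $\cN$. Property (C3) is the pullback axiom for the diagonal $\Delta$ of $M$. Indeed, that axiom writes the right side as $\pr_*\big((x\times\mathrm{id})^*\Delta\cap([\bT]\times y_*(\alpha\cap[\bS]))\big)$. So we may assume that $y$ is the identity of $M$, when the claim is a tautology.

Two points of $\bP^1$ are the zeros of two sections of one line bundle, so (C2) implies invariance under cobordism. By Theorem \ref{thm:unique}, the Gromov--Witten classes $(\ev\times\st)_*[\bT]$ are well defined.

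As in \cite[Sections 6 and 7]{AMS}, the statements below presuppose that Chern classes can be substituted into power series, compatibly with (C1)--(C3). In Borel equivariant theories, substitution is pullback from a product of copies of $\bC\bP^\infty$. In complex $K$-theory the correction series turn out to be polynomials, and one works with polynomials in the variable $z$ below.

\subsection{A telescoping identity}

Define a power series $\gamma$ by
\[
x\boxplus y=y+x\,\gamma(x,y),
\]
so that $\gamma(x,0)=1$. For variables $\nu,d_1,\dots,d_m$ put $b_i=\nu\boxminus d_1\boxminus\dots\boxminus d_i$, with $b_0=\nu$, and
\begin{equation}\label{eq:f}
f(\nu;d_1,\dots,d_m)=\prod_{i=1}^m\gamma(b_i,d_i).
\end{equation}
Inserting a variable equal to zero does not change $f$. Since $b_{i-1}=b_i\boxplus d_i=d_i+b_i\gamma(b_i,d_i)$, induction gives
\begin{equation}\label{eq:telescope}
\nu=\sum_{j=1}^m d_j\,f(\nu;d_1,\dots,d_{j-1})\ +\ b_m\,f(\nu;d_1,\dots,d_m).
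\end{equation}
In $K$-theory $\gamma(x,y)=1-y$, so $f=\prod(1-d_i)$ is the inclusion--exclusion factor of \cite{Gi,Lee}.

The following comparison is not needed for our proofs. It shows that we construct the same operations as \cite{AMS}.

\begin{prop}\label{prop:same}
The series of \cite[Lemmas 6.5 and 7.10]{AMS} are unique. They are $f(0;\cdot)$ and $f(S\boxplus T;\cdot)$ respectively.
\end{prop}

\begin{proof}
Let $\nu=0$ or $\nu=S\boxplus T$, and let $\Sigma=d_1\boxplus\dots\boxplus d_m$. The series in question are required to satisfy
\[
\Sigma=\sum_j d_j\,\varphi(d_1,\dots,d_{j-1}),\qquad \varphi(\,)=1,
\]
modulo the relations $d_i^2-d_i(b_m\boxplus d_i)=-d_ib_m\gamma(b_m,d_i)$. These relations generate the ideal $(d_1b_m,\dots,d_mb_m)$.

Since $\nu=\Sigma+b_m\gamma(b_m,\Sigma)$, identity \eqref{eq:telescope} shows that the error for $\varphi=f$ is $b_m\big(f-\gamma(b_m,\Sigma)\big)$. This lies in the ideal, because both terms in the bracket equal $1$ when all $d_i$ vanish.

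For uniqueness, reduce modulo $b_m$. This eliminates $d_m$, setting it equal to $b_{m-1}$. For $m\geq2$ that element is part of a system of coordinates, so it is not a zero divisor. Hence $\varphi(d_1,\dots,d_{m-1})$ is determined by the series in fewer variables.
\end{proof}

If $d_id_{i+1}=0$, then $f$ is unchanged when the two variables are replaced by their sum. To see this, write $\gamma(b\boxminus y,y)=1+y\,h(b,y)$ and multiply out. We may therefore group disjoint divisors of equal area, which \cite{AMS} lists separately.

\subsection{Localisation near a divisor}

The next lemma lets us multiply \eqref{eq:telescope} by classes defined only near a divisor.

\begin{lemma}\label{lem:local}
Let $\sigma_1,\dots,\sigma_m$ be smooth invariant sections of line bundles $\cN_1,\dots,\cN_m$ on a chart $\bT$. Put $\sigma=\prod\sigma_j$, $d_j=c(\cN_j)$ and $\nu=c(\bigotimes\cN_j)$. For any invariant open neighbourhood $U$ of $\sigma^{-1}(0)$,
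\[
[\bT_\sigma]=\sum_j f(\nu;d_1,\dots,d_{j-1})\cap[\bT_{\sigma_j}]\quad\text{in }\bE_*(\bT|_U),
\]
where all classes are pushed forward.
\end{lemma}

\begin{proof}
Suppose first that $U=\cT$. Then $b_m$ is the Chern class of the trivial bundle, which is zero. The claim follows from \eqref{eq:telescope} and (C2).

In general, shrink $\cT$ around $Z$ and choose a regular value $\epsilon>0$ of $|\sigma|$ with $\{|\sigma|\leq\epsilon\}\subset U$. Form the double
\[
K=\{(t,r)\in\cT\times\bR\ :\ |\sigma(t)|^2+r^2=\epsilon^2\}.
\]
Pulling back $E$ and $s$ makes $K$ a chart with compact zero locus, which maps to $\bT|_U$. Its normal bundle in $\cT\times\bR$ is trivial, so it has a complex orientation which agrees with the given one on $\{r>0\}$.

On $\{|r|<\epsilon\}$ each $\sigma_j$ trivialises $\cN_j$. Use this to glue $(\cN_j,\sigma_j)$ on $\{r>-\epsilon\}$ to the trivial bundle with section $1$ on $\{r<\epsilon\}$. The new sections vanish only where $r=\epsilon$. So they cut out $\bT_\sigma$ and $\bT_{\sigma_j}$ again, with the same line bundles nearby. Apply the first case to $K$ and push forward.
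\end{proof}

\section{Splitting and operations}\label{sec:split}

\subsection{Split curves}

Curves now carry an output $p_0$ and $n\geq1$ inputs. Fix $g=g'+g''$ and a non-empty set $I$ of inputs. A \emph{cut} is a node separating $C$ into a curve $C'$ of genus $g'$, whose marked points are those in $I$, and a curve $C''$ containing the others. The \emph{energy} of a cut is the $\omega$-area of $u|_{C'}$.

Every cut lies between a point of $I$ and $p_0$, so the cuts are linearly ordered. Two cuts bound an unmarked subcurve of genus zero, on which a stable map has positive area. So energy increases strictly towards $p_0$.

Since $\cC\to B$ is versal and $\cT\to B$ is a submersion, the smoothing parameters of the nodes are part of a coordinate system on $\cT$. The energy of a cut is constant along each local branch. After shrinking $\cT$, the curves with a cut of energy $a$ therefore form a closed invariant submanifold $\cT_a$ of real codimension two, which is empty for all but finitely many $a$. The smoothing parameters define a line bundle $\cO(\cT_a)$ with a transverse section. These bundles are also defined over the cobordisms of Theorem \ref{thm:unique}, and are respected by its equivalences.

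When $g'=g$ and $I$ contains all inputs, $C''$ is a rational bubble carrying the output. We call such cuts \emph{bubble cuts}. We write $\hat d=(\hat d_1,\hat d_2,\dots)$ for the Chern classes of the corresponding bundles, in order of increasing energy.

Now suppose instead that both sides have stable type, the node being counted as the output of $C'$ and as an input $p_*$ of $C''$. Let $n'$ and $n''$ be the numbers of inputs of the two sides. A stable curve has at most one cut, so gluing embeds the product as a smooth divisor,
\[
\iota\colon \Mbar_{g',n'+1}\times\Mbar_{g'',n''+1}\ \xrightarrow{\ \cong\ }\ D\subset\Mbar_{g,n+1}.
\]
Its normal bundle is the tensor product of the tangent lines at the two glued points. Stabilisation contracts the chain of cuts of a curve to a single node, whose smoothing parameter is a unit times the product of theirs. Hence
\begin{equation}\label{eq:divisor}
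\st^*\cO(D)\cong\bigotimes_a\cO(\cT_a),
\end{equation}
compatibly with the canonical sections.

\begin{prop}\label{prop:split}
The restriction $\bT_a$ of $\bT_{g,n+1}(\beta)$ to $\cT_a$ is related by equivalences and concordances to
\[
\coprod_{\beta'+\beta''=\beta,\ \omega(\beta')=a}\bT_{g',n'+1}(\beta')\times_X\bT_{g'',n''+1}(\beta'').
\]
These respect orientations, the maps to $X^{n+1}\times D$, and the line bundles defined by nodes.
\end{prop}

\begin{proof}
Fix $\beta'$ and $\beta''$, and run the construction of Section \ref{sec:charts} for curves with a chosen cut. Allow each polarisation in the list to be attached to $C$, $C'$ or $C''$, provided that the subcurves used cover $C$. The base parametrises cut curves with an embedding of the indicated subcurve for each polarisation.

Over each of $C'$ and $C''$, form the target $Y$ from the polarisations whose subcurves contain it. A solution is a pair of solutions with the same $e$, such that the maps to $X$, and the tuples $F$ attached to $C$, agree at the node. Regularity refers to the operator on pairs satisfying the linearised matching condition. It implies that both halves are regular and that the matching conditions are transverse. So Proposition \ref{prop:lift} and Corollary \ref{cor:kernel} hold in this setting.

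The proofs of Theorems \ref{thm:chart} and \ref{thm:unique} now apply word for word. In Step 3, $W$ is the bundle of sections over the subcurve to which the new polarisation is attached. A single polarisation attached to $C$ gives the relevant part of $\bT_a$, by the evaluation criterion. One polarisation on each of $C'$ and $C''$, with the direct sum of two admissible perturbations, gives the fibre product. In both cases the orientation is given by \eqref{eq:tangent}. The list containing all three polarisations relates the two.
\end{proof}

\subsection{Corrected classes and their composition}

Let $\mathcal A$ be the module of series $\sum\xi_jq^{r_j}$ with $\xi_j\in\bE^*(X)[[z]]$ and real exponents $r_j\to\infty$. Let $\bE^*(X;\Lambda)\subset\mathcal A$ consist of the series not involving $z$. Write $\theta_i$ for the pullback under $\st$ of the Chern class of the tangent line at $p_i$ on $\Mbar_{g,n+1}$.

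\begin{defn}
For $n\geq1$ and $2g+n>1$, a class $\alpha\in\bE^*(\Mbar_{g,n+1})$, and $\xi_1,\dots,\xi_n\in\mathcal A$, put
\begin{equation}\label{eq:Phi}
\Phi(\alpha;\xi_1,\dots,\xi_n)=\sum_\beta q^{\omega(\beta)}\,\PD\,(\ev_0)_*\Big(f(\theta_0\boxplus z;\hat d)\cdot\st^*\alpha\cdot\prod_{i=1}^n(\ev_i^*\xi_i)(\theta_i)\cap[\bT_{g,n+1}(\beta)]\Big).
\end{equation}
Here $(\ev_i^*\xi_i)(\theta_i)$ means that $\theta_i$ is substituted for $z$.
\end{defn}

The sum lies in $\mathcal A$ by Theorem \ref{thm:compact}. By Proposition \ref{prop:same}, this is the operation defined by the corrected graded classes of \cite[Section 7.5]{AMS}; the residue pairing used there amounts to the substitution $z=\theta_i$.\footnote{The lines at the marked points are called cotangent lines in \cite{AMS}. We use tangent lines, since their product is the normal bundle of $D$.}

\begin{theorem}\label{thm:operad}
The operations \eqref{eq:Phi} are independent of $J$ and of all choices. They make $\mathcal A$ an algebra over the $\bE$-homology of the Deligne--Mumford operad $\{\Mbar_{g,n+1}\}_{n\geq1}$. That is, they are equivariant under permutations of the inputs, and
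\begin{equation}\label{eq:compose}
\Phi\big(\iota_*(\alpha'\times\alpha'');\xi_1,\dots,\xi_n\big)=\Phi\big(\alpha'';\dots,\Phi(\alpha';(\xi_i)_{i\in I}),\dots\big),
\end{equation}
where the inner operation is inserted at $p_*$.
\end{theorem}

\begin{proof}
Every class in \eqref{eq:Phi} extends over the equivalences and cobordisms of Theorem \ref{thm:unique}. This gives independence of choices. Relabelling the inputs turns one choice of chart into another, which gives equivariance.

Extend $\alpha'\times\alpha''$ over a tubular neighbourhood of $D$, and let $U$ be the preimage of this neighbourhood under $\st$. The fibre product of $\bT$ and $D$ over $\Mbar_{g,n+1}$ is $\bT_\sigma$, where $\sigma$ is the canonical section of \eqref{eq:divisor}. Put $d_a=c(\cO(\cT_a))$ and $\nu=\st^*c(\cO(D))$. Multiply the identity of Lemma \ref{lem:local} by the extended class, and use (C3). This gives
\begin{equation}\label{eq:splitting}
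\st^*\iota_*(\alpha'\times\alpha'')\cap[\bT]=\sum_a f\big(\nu;(d_{a'})_{a'<a}\big)\cdot\st^*(\alpha'\times\alpha'')\cap[\bT_a]
\end{equation}
in $\bE_*(\bT)$.

Use Proposition \ref{prop:split} to replace $\bT_a$ by a union of fibre products $\bT'\times_X\bT''$. The classes in \eqref{eq:Phi} and \eqref{eq:splitting} restrict as follows.
\begin{itemize}
\item Each $\theta_i$ restricts to the corresponding class on one factor, and $\nu$ restricts to $\theta'_0\boxplus\theta''_*$.
\item The cuts of energy less than $a$ are exactly the bubble cuts of $C'$. So $(d_{a'})_{a'<a}$ restricts to $\hat d'$.
\item The bubble cuts of $C$ are exactly those of $C''$. Indeed, $C''$ has positive genus or contains an input of $C$, so it cannot lie in the bubble. So $\hat d$ restricts to $\hat d''$.
\end{itemize}
In the last two items the order is preserved, and the lists agree up to entries equal to zero, which do not affect $f$.

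The left side of \eqref{eq:compose} is therefore a sum over $\beta'$ and $\beta''$, weighted by $q^{\omega(\beta')+\omega(\beta'')}$, of the pushforwards from $\bT'\times_X\bT''$ of
\[
\Big(f(\theta''_0\boxplus z;\hat d'')\,\st^*\alpha''\prod_{i\notin I}(\ev_i^*\xi_i)(\theta''_i)\Big)\cdot\Big(f(\theta'_0\boxplus\theta''_*;\hat d')\,\st^*\alpha'\prod_{i\in I}(\ev_i^*\xi_i)(\theta'_i)\Big).
\]
Push forward first to $\bT''$, applying (C3) with $M=X$ to the coefficient of each power of $\theta''_*$. After summing over $\beta'$, the second bracket becomes the pullback of $\Phi(\alpha';(\xi_i)_{i\in I})$ under evaluation at $p_*$, with $\theta''_*$ substituted for $z$. The result is the right side of \eqref{eq:compose}.
\end{proof}

\subsection{Associativity}

\begin{theorem}\label{thm:assoc}
The formula
\[
\xi*\eta=\sum_\beta q^{\omega(\beta)}\,\PD\,(\ev_0)_*\big(f(0;\hat d)\cdot\ev_1^*\xi\cdot\ev_2^*\eta\cap[\bT_{0,3}(\beta)]\big)
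\]
defines a graded commutative, associative product on $\bE^*(X;\Lambda)$. It is independent of $J$ and of all choices, and it deforms the cup product.
\end{theorem}

\begin{proof}
Since $\Mbar_{0,3}$ is a point, its classes $\theta_i$ vanish. So $\Phi(1;\xi,\eta)$ depends only on the values of $\xi$ and $\eta$ at $z=0$, and $\xi*\eta=\Phi(1;\xi,\eta)|_{z=0}$. Invariance and commutativity follow from Theorem \ref{thm:operad}.

By \eqref{eq:compose}, both $(\xi*\eta)*\zeta$ and $\xi*(\eta*\zeta)$ have the form $\Phi(\iota_*1;\xi,\eta,\zeta)|_{z=0}$, for two different boundary points $\iota$ of $\Mbar_{0,4}=\bP^1$. In both cases $\iota_*1=c(\cO(1))$, so the two products agree.

Only $\beta=0$ contributes to the coefficient of $q^0$. In that case the domains are smooth, so there are no bubble cuts, and the constant maps are regular without perturbation. We may give $\cT$ its classical smooth structure and take $H$ smooth. Then $s$ is transverse and $Z/G=X$, so this coefficient is the cup product.
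\end{proof}

\end{document}
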